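# EXACT THRESHOLDS OF GENERALIZED SYNCHRONIZATION IN LASERS WITH MANY ELECTRO-OPTICAL FEEDBACK LOOPS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive a necessary and sufficient condition for partial and global generalized synchronization of two mutually coupled non-identical lasers, in the limit of many feedback loops, high gain and vanishing channel noise. The conditional Lyapunov exponents are expressed exactly through the ground state of a Schrödinger operator. Let $S_1\ge S_2$ be the sums of the squared feedback rates of the two lasers. Global synchronization fails for couplings up to $\sqrt{S_1}/2$ and holds from $\sqrt{S_1/2}$ on. For $S_2\ll S_1$, partial synchronization sets in at $(\pi/4)^{1/3}S_2^{2/3}S_1^{-1/6}$. For any finite number of loops we also prove a global stability condition that improves the Lyapunov–Razumikhin one at every non-zero noise level.

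## I. INTRODUCTION

A chaotic laser link can be decoded only if the receiver reproduces the dynamics of the transmitter [1]. It is therefore important to know how much coupling this requires.

For non-identical systems the relevant regime is generalized synchronization, which is detected by driving an auxiliary copy of a system with the signal that the original receives [2]. Zheng et al. [3] applied this test to mutual coupling. Synchronization is *partial* if one copy follows its original and *global* if both do. We use these terms throughout; a different definition for mutual coupling is studied in [4].

Shahverdiev and Shore [5] treated systems with multiple delays. They showed that it suffices for the damping plus the coupling to exceed the sum of the feedback rates times the largest slope of the nonlinearity. The actual thresholds, which are the zeros of the conditional Lyapunov exponents, were found only numerically and were much lower. Later work on networks of different delay systems [6] gives conditions of the same form. Such conditions cannot show that synchronization fails, so they cannot establish a partial regime.

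High-gain delay dynamics has long been modelled as Gaussian [7], and a Langevin approximation has been applied to its synchronization [8]. Systems with many long delays have recently been analysed near a Hopf bifurcation [9]. The idea of combining a self-consistent Gaussian process with a Schrödinger problem is due to Sompolinsky, Crisanti and Sommers [10], for random neural networks. A $\mathrm{sech}^2$ correlation like the one in Section V was found for random rotator networks in [11]. Synchronization of delay systems by common noise was observed in [12], and weak noise was used to make Lyapunov exponents tractable in [13].

To our knowledge, exact thresholds have not been derived for this laser model. This paper derives them for many loops (Theorems 2 and 3). We begin with a sufficient condition valid for any number of loops (Theorem 1).

## II. GENERAL APPROACH

Consider two systems, $j=1,2$, with $j'=3-j$:

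$$dx_j=\Big[-\alpha_jx_j+\sum_{i\in I_j}m_if(x_j(t-\tau_i))+K_j(x_{j'}-x_j)\Big]dt+\sigma_j\,dB_j. \tag{1}$$

Here $I_j$ labels the loops of system $j$, $f'$ is continuous and bounded, and $B_1,B_2$ are independent Brownian motions. The last term represents noise in the signal received by system $j$. The auxiliary system $z_j$ receives the same signal, so it obeys (1) with $x_j$ replaced by $z_j$ and with the same $x_{j'}$ and $B_j$. The error $\Delta_j=x_j-z_j$ satisfies

$$\dot\Delta_j=-(\alpha_j+K_j)\Delta_j+\sum_{i\in I_j}m_ig_j(t-\tau_i),\qquad g_j=f(x_j)-f(z_j). \tag{2}$$

The model of [5] has $\sigma_j=0$, and its stability condition is

$$K_j>\sup|f'|\sum_{i\in I_j}|m_i|-\alpha_j. \tag{3}$$

Let $\tau>0$ and $T$ be the smallest and largest of all the delays. Let $\mathcal F_t$ be the history of the noise, and let $\|\cdot\|_p$ be the $L^p$ norm over the noise.

For $h\le\tau$, the delayed terms on $[t-h,t]$ are known at time $t-h$. Hence $x_j(t)$ is an $\mathcal F_{t-h}$-measurable variable plus an independent centred Gaussian of variance

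$$v_j(h)=\sum_k\sigma_k^2\int_0^h (e^{As})_{jk}^2\,ds, \tag{4}$$

where $A$ is the matrix of the undelayed linear terms in (1). By contrast, (2) shows that $\Delta_j(t)$ is already $\mathcal F_{t-\tau}$-measurable.

With $Z$ standard normal and $h_{il}=\min(\tau,|\tau_i-\tau_l|)$, put

$$\gamma_j^2=\sup_c\mathbb E f'\big(c+\sqrt{v_j(\tau)}Z\big)^2,\qquad b_j(h)=\sup_c\big|\mathbb E f'\big(c+\sqrt{v_j(h)}Z\big)\big|,$$

$$\Lambda_j^2=\gamma_j^2\sum_{i\in I_j}m_i^2+\gamma_j\sum_{i,l\in I_j,\ i\ne l}|m_im_l|\,b_j(h_{il}).$$

**Theorem 1.** *If*

$$K_j>\Lambda_j-\alpha_j, \tag{5}$$

*then for all continuous initial functions $\Delta_j\to0$ exponentially, in mean square and almost surely.*

*Proof.* We drop the index $j$. Write $g(s)=\Delta(s)\int_0^1f'(x(s)-p\Delta(s))\,dp$. For $s\ge\tau$, conditioning on $\mathcal F_{s-\tau}$ and Jensen's inequality give $\|g(s)\|_2\le\gamma\|\Delta(s)\|_2$.

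For $\tau\le s'\le s$ and $h=\min(\tau,s-s')$, both $g(s')$ and $\Delta(s)$ are $\mathcal F_{s-h}$-measurable. Therefore

$$|\mathbb E g(s)g(s')|\le b(h)\,\gamma\,\|\Delta(s)\|_2\|\Delta(s')\|_2 .$$

So for $t\ge t_0=T+\tau$ the sum in (2) has norm at most $\Lambda\max_i\|\Delta(t-\tau_i)\|_2$. With $a=\alpha+K$,

$$\|\Delta(t)\|_2\le e^{-a(t-t_0)}\|\Delta(t_0)\|_2+\Lambda\int_{t_0}^te^{-a(t-s)}\max_i\|\Delta(s-\tau_i)\|_2\,ds .$$

Halanay's comparison [14] gives $\|\Delta(t)\|_2\le Ce^{-\nu t}$, where $\nu>0$ solves $a-\nu=\Lambda e^{\nu T}$. By (2), $\|\dot\Delta(t)\|_2$ obeys a bound of the same form, and hence so does $\|\sup_{[t,t+1]}|\Delta|\|_2$. The Borel–Cantelli lemma completes the proof. ∎

Condition (5) is never more demanding than (3), and reduces to it when $\sigma_1=\sigma_2=0$.

## III. WAVELENGTH CHAOS MODEL

For the tunable laser diode with electro-optical feedback [1,5] one has $f(x)=\sin^2(x-\Phi_0)$. Then

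$$\gamma_j^2=\tfrac12\big(1+e^{-8v_j(\tau)}\big),\qquad b_j(h)=e^{-2v_j(h)} .$$

Thus (5) strictly improves (3) for every $\sigma_j>0$. For distinct delays and large $v_j$,

$$\Lambda_j\to\sqrt{S_j/2},\qquad S_j=\sum_{i\in I_j}m_i^2 .$$

As an example take the rates $20,15$ and $4,3$ and the delays $2,1$ and $6,7$ of [5], with $\alpha_j=1$ and $K_j=K$. Condition (3) requires $K>34$. For $\sigma_j=3$ one has $v_j(1)\ge\frac94(1-e^{-2})$ and $\Lambda_j<18$, so $K\ge17$ suffices.

Without noise, no criterion valid for all phases and initial functions can improve (3). To see this, let $\alpha_j=\alpha>0$, $K_j\ge0$, $m_i>0$ and $M_j=\sum_{I_j}m_i$. By the intermediate value theorem there is $d$ with

$$(\alpha+K_1+K_2)d=M_2\sin^2(d+\pi/4)-M_1/2 .$$

Then $x_1=(M_1/2+K_1d)/\alpha$, $x_2=x_1+d$ is an equilibrium for $\Phi_0=x_1-\pi/4$. The auxiliary laser rests at $x_1+y$ whenever $(\alpha+K_1)y=\frac12M_1\sin2y$. This equation has a non-zero root if $K_1<M_1-\alpha$.

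Lower thresholds must therefore describe typical trajectories. In the next section the noise selects such trajectories but does not enter the result.

## IV. BIDIRECTIONALLY COUPLED SYSTEMS

Let $\alpha_j=\alpha>0$, $\sigma_j=\sigma$ and $K_j=K\ge0$. Each laser has $N$ loops, and $N\to\infty$ with $K$ and $S_1,S_2>0$ fixed. We assume the following.

- **(A1)** $\max_i|m_i|\to0$.
- **(A2)** $\alpha\to0$, $\sigma\to0$ and $\sigma^2/(\alpha\ln N)\to\infty$.
- **(A3)** The ratios $\tau_i/\tau$ lie in a fixed interval $[1,R]$. With weights $m_i^2/S_j$, those of laser $j$ converge in distribution to a measure $\mu_j$ without atoms.
- **(A4)** The numbers $0$ and $\tau_i-\tau_l$ ($i\ne l$ in $I_1\cup I_2$) are at mutual distances at least $4L$, where $\alpha L\to\infty$.

Assumption (A2) means high gain and weak noise, and (A4) excludes resonances between the delays. For instance, take equal rates within each laser, $\alpha=1/N$, $\sigma^2=N^{-1/2}$, $L=N^{3/2}$, and independent uniform delays in $[N^7,2N^7]$. A union bound shows that (A4) then holds almost surely for large $N$.

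Put $\varphi_j=2x_j-2\Phi_0$. The linearized error obeys

$$\dot\delta_j=-(\alpha+a)\delta_j+\eta_j,\qquad \eta_j(t)=\sum_{i\in I_j}m_i\sin\varphi_j(t-\tau_i)\,\delta_j(t-\tau_i), \tag{6}$$

with $a=K$. It is useful to allow any fixed $a>0$. The feedback is switched on at $t=0$. For $t\le0$ the lasers are in the stationary state of (1) with $f$ replaced by its mean $1/2$, and $\delta_j=1$.

Define

$$W_+(s)=\frac{|s|}4+\frac{3(1-e^{-2K|s|})}{8K},\qquad W_-(s)=\frac{|s|}4-\frac{1-e^{-2K|s|}}{8K},$$

with $W_+=|s|$ and $W_-=0$ if $K=0$. Put

$$w_{jk}(u,s)=\tfrac12[W(s+u)+W(s-u)-2W(s)],$$

where $W=W_+$ for $j=k$ and $W=W_-$ otherwise. The thresholds are determined by the equations

$$D_j(u)=\sum_{k=1}^2\frac{S_k}8\int_{\mathbb R}w_{jk}(u,s)\,e^{-2D_k(s)}ds \tag{7}$$

and by the numbers

$$\rho_j=\sup_{\psi\in H^1(\mathbb R)}\frac{\int V_j\psi^2}{\int(\psi'^2+a^2\psi^2)},\qquad V_j=\frac{S_j}2e^{-2D_j}. \tag{8}$$

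**Theorem 2.** *Assume (A1)–(A4).*

*(i) System (7) has exactly one continuous even solution that vanishes at $0$ and is non-decreasing for $u>0$.*

*(ii) For each $r>0$, $\delta_j(r\tau)$ converges in law, and in second moment, to a centred normal variable.*

*(iii) The conditional Lyapunov exponent*

$$\lambda_j=\lim_{r\to\infty}\lim_{N\to\infty}\frac1{2r}\ln\mathbb E\,\delta_j(r\tau)^2$$

*exists and is the real root of*

$$\rho_j\int e^{-2\lambda_j\theta}d\mu_j(\theta)=1. \tag{9}$$

By (ii), $\lambda_j$ is also the growth rate of typical errors. By (9), $\lambda_j<0$ if and only if $\rho_j<1$, whatever the distribution of the delays. **Global generalized synchronization thus occurs exactly when $\max(\rho_1,\rho_2)<1$**, and partial synchronization when just one $\rho_j$ is below $1$. Equivalently, laser $j$ is synchronized when the ground state energy of $-d^2/du^2-V_j$ lies above $-K^2$.

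The proof has five steps. Constants $c,C$ may change from line to line.

*Step 1. Moment bounds.* For $t>0$ let $F_j(t)=-\frac12\sum_{I_j}m_i\cos\varphi_j(t-\tau_i)$, and set $F_j=\eta_j=0$ for $t\le0$. Solving the linear part of (1) gives

$$x_j(t)=\text{const}+\xi_j(t)+\sum_k\int_0^\infty e^{-\alpha s}H_{jk}(s)F_k(t-s)\,ds .$$

Here $H_{jk}(s)=\frac12(1\pm e^{-2Ks})$ for $s>0$, with the plus sign if $j=k$, and $H_{jk}=0$ for $s<0$. The noise response satisfies $\|\xi_j(t)-\xi_j(t')\|_2^2\le\sigma^2|t-t'|$. The variance (4) satisfies

$$v(h)\ge\sigma^2(1-e^{-2\alpha h})/(4\alpha).$$

By (A3) and (A4), $L/\tau\to0$. Fix a time $p$ and $|s|\le L/2$. Given $\mathcal F_{p-L}$, the error $\delta_j(p+s)$ is known, and $\varphi_j(p+s)$ is Gaussian with variance at least $4v(L/2)$. By (A2), the conditional mean of $e^{\mathrm i\varphi_j(p+s)}$ is smaller than any power of $1/N$.

Order the summands of $F_j$ and $\eta_j$ by the times $t-\tau_i$. Since $\sum|m_i|=O(\sqrt N)$, they are martingale differences up to a negligible total. Burkholder's inequality [15], in the form $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$, gives

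$$\|F_j(t)\|_4\le C,\qquad \|\eta_j(t)\|_4\le C\sup_{s\le t-\tau}\|\delta_j(s)\|_4 .$$

By (6) and induction over intervals of length $\tau$, the norms $\|\delta_j(t)\|_4$ and $\|\eta_j(t)\|_4$ are bounded uniformly in $N$ as long as $t/\tau$ is bounded.

*Step 2. Removal of $\alpha$.* For $|s-s'|\le L$, the same conditioning gives

$$|\mathbb E F_k(s)F_k(s')|\le\tfrac14S_ke^{-2v(|s-s'|)}+o(1).$$

Also $v(y/\alpha)\to\infty$ for each $y>0$. Cutting the integral at $s=L$ costs $O(e^{-\alpha L})$, so dominated convergence shows that $\alpha\int_0^\infty e^{-\alpha s}F_k(t-s)\,ds\to0$ in $L^2$.

For fixed $u$, the kernel of the increment $x_j(t+u)-x_j(t)$ differs from its value at $\alpha=0$ by two terms. One tends to zero in $L^1(ds)$. The other is a bounded multiple of the exponential kernel just treated. Hence, for $t/\tau\to r>0$ and up to errors vanishing in $L^2$,

$$\begin{aligned}x_j(t+u)-x_j(t)&=\sum_k\int[H_{jk}(u-s)-H_{jk}(-s)]F_k(t+s)\,ds,\\ \delta_j(t+u)&=\int_{-\infty}^ue^{-a(u-s)}\eta_j(t+s)\,ds .\end{aligned} \tag{10}$$

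Direct integration gives $\int[H_{jk}(u-s)-H_{jk}(-s)]^2ds=W_\pm(u)$. The autocorrelation of this kernel is therefore $w_{jk}(u,\cdot)$.

*Step 3. The Gaussian limit.* Put $D_j(r,u)=0$ and $Q_j(r,u)=1$ for $r\le0$. For $r>0$ define recursively

$$\begin{aligned}D_j(r,u)&=\sum_k\frac{S_k}8\iint w_{jk}(u,s)\,e^{-2D_k(r-\theta,s)}\,ds\,d\mu_k(\theta),\\ Q_j(r,u)&=\frac{S_j}{4a}\iint e^{-a|u-s|}e^{-2D_j(r-\theta,s)}Q_j(r-\theta,s)\,ds\,d\mu_j(\theta).\end{aligned} \tag{11}$$

Let $X_t$ be the family of the left sides of (10), for all $j$ and $u$. For $r<0$ let $X(r)$ have zero increments and $\delta_j=1$. For $r>0$ obtain $X(r)$ by inserting in (10) four independent centred stationary Gaussian processes $F_j,\eta_j$, with respective covariances

$$\frac{S_j}8\int e^{-2D_j(r-\theta,s)}d\mu_j(\theta),\qquad \frac{S_j}2\int e^{-2D_j(r-\theta,s)}Q_j(r-\theta,s)\,d\mu_j(\theta). \tag{12}$$

In $X(r)$ the increments have variance $D_j(r,u)$. The errors have covariance $Q_j(r,u)$ and are independent of the increments.

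We claim the following. If $t/\tau\to r\ne0$, $t'/\tau\to r'\ne0$ and $|t-t'|\ge4L$, then $(X_t,X_{t'})$ converges in finite-dimensional distributions to a pair of independent processes $X(r),X(r')$.

The claim is clear for $r,r'<0$. Assume it for $r,r'<n$, and let $r,r'<n+1$. A member of the pair with negative $r$ has a deterministic limit and can be ignored.

Take a linear combination of coordinates of $X_t$ and $X_{t'}$. By Step 1 we may truncate the integrals in (10) to a fixed bounded interval, with a uniformly small error. The combination becomes a sum with one term for each time $p=t-\tau_i$ and $p=t'-\tau_i$.

By (A4), at most one pair of these times is closer than $2L$. We delete that pair, at a cost $O(\max|m_i|)$ in $L^2$. After subtracting their negligible conditional means, the remaining terms are martingale differences. Their fourth moments sum to $O(\sum m_i^4)\to0$.

To compute the conditional variances, let $\chi=\varphi_j(p+s)-\varphi_j(p+s')$. This differs from an $\mathcal F_{p-L}$-measurable variable by $O(\sigma)$ in $L^2$. The sum of the two phases has a diverging conditional variance. By the product-to-sum formulas, the conditional $FF$, $\eta\eta$ and $\eta F$ covariances of loop $i$ are therefore $m_i^2$ times

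$$\tfrac18\cos\chi,\qquad \tfrac12\delta_j(p+s)\delta_j(p+s')\cos\chi,\qquad -\tfrac14\delta_j(p+s)\sin\chi, \tag{13}$$

up to $o(m_i^2)$ in $L^1$, uniformly in $i$.

Each expression in (13) is a continuous function $\Psi(X_p)$, bounded in $L^2$. Clipping it at height $M$ changes it by $O(1/M)$ in $L^1$. For the clipped function, the induction hypothesis gives convergence of the mean whenever $\tau_i/\tau\to\theta\ne r$. It also gives vanishing covariance between two different such loops. Since $\mu_j$ has no atoms and $\sum m_i^4\to0$,

$$\sum_{i\in I_j}m_i^2\Psi(X_{t-\tau_i})\to S_j\int\mathbb E\,\Psi(X(r-\theta))\,d\mu_j(\theta)\quad\text{in }L^1,$$

and likewise at $t'$. The first two expressions in (13) yield (12), and the third yields zero. We integrate over $s,s'$ by dominated convergence. Each martingale difference belongs to one laser and to one of $t,t'$, so no other cross terms arise.

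A martingale difference array is asymptotically normal if its conditional variances sum in probability to a constant and its fourth moments sum to $o(1)$ [15, Corollary 3.1]. This proves the claim. Together with the fourth-moment bound it proves (ii), with limiting variance $Q_j(r,0)$.

*Step 4. Convergence of $D_j(r,\cdot)$.* Let $Y$ be a standard exponential variable. Define $\ell_j$ by $2D_j(\ell_j(Y))=Y$, with $\ell_j=\infty$ if there is no solution. Then $e^{-2D_j(s)}=\mathbb P(\ell_j>|s|)$. For $u>0$ the first recursion in (11) becomes

$$D_j(r,u)=\sum_k\frac{S_k}8\mathbb E\,\Gamma_{jk}(u,\ell_k),\qquad \Gamma_{jk}(u,\ell)=\int_{-\ell}^\ell w_{jk}(u,s)\,ds, \tag{14}$$

where $\ell_k=\ell_k(r-\theta,Y)$ and the average includes $\theta\sim\mu_k$. We write $\Gamma_\pm$ for the kernel built from $W_\pm$. One has

$$\partial_u\Gamma=W(\ell+u)-W(\ell-u),\qquad \partial_\ell\Gamma=W(\ell+u)+W(\ell-u)-2W(\ell).$$

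On the positive axis $0\le W_\pm'\le1$ and $W_+'\ge\frac14$. Hence

$$0\le\partial_u\Gamma_\pm\le2\min(u,\ell),\qquad \partial_u\Gamma_+\ge\tfrac12\min(u,\ell). \tag{15}$$

The upper bound gives $D_j\le Cu^2$, that is, $\ell_j\ge c\sqrt Y$. The lower bound then gives $\partial_uD_j\ge c\min(u,1)$. So for all $r>0$, and for every solution considered in (i),

$$c\sqrt Y\le\ell_j(Y)\le C(\sqrt Y+Y). \tag{16}$$

The map (14) preserves this class of functions.

If $K>0$, choose the time unit so that $2K=1$. Put $\omega(s)=s(1+s/2)$ and

$$q(u,\ell)=\frac{\omega(\ell)\,|\partial_\ell\Gamma|}{\omega(u)\,\partial_u\Gamma}.$$

We show that $q<1$ for $W_+$ and $q\le1$ for $W_-$. If $K=0$, only $W_+$ is present and $q=(1+\ell/2)(u-\ell)_+/\omega(u)<1$. If $K>0$ there are three cases.

(1) *$W_+$, $u\le\ell$.* Since $\cosh u-1\le e^uu^2/[2(1+u/2)^2]$,

$$q=\frac{3\omega(\ell)(\cosh u-1)}{\omega(u)(ue^\ell+3\sinh u)}\le\frac32\,\frac{\omega(\ell)e^{u-\ell}}{(1+u/2)^3}.$$

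The function $\omega(\ell)e^{-\ell}$ has its maximum, which is below $0.6$, at $\ell=\sqrt2$, and then decreases. For $u\le\sqrt2$ we have $e^u\le(1+u/2)^3$, so $q<0.9$. For $u\ge\sqrt2$ we get $q\le\frac32u/(1+u/2)^2\le\frac34$.

(2) *$W_+$, $u>\ell$.* If $\partial_\ell\Gamma<0$, then $W(\ell)<W(\ell+u)$ gives $|\partial_\ell\Gamma|<\partial_u\Gamma$, so $q<1$. Otherwise, concavity of $W$ gives $\partial_\ell\Gamma\le2(1-\ell/u)W(u)$, and convexity of $W'$ gives $\partial_u\Gamma\ge2\ell W'(u)$. Thus

$$q\le(1+\ell/2)(1-\ell/u)\,\frac{W(u)}{\omega(u)W'(u)}.$$

For $u\le2$ the prefactor is below $1$. Also $W\le\omega W'$, because $4(\omega W'-W)$ vanishes at $0$ and has derivative $u(1-\frac32ue^{-u})>0$.

For $u>2$ the prefactor is at most $(1+u/2)^2/(2u)$, so $q<W/(2uW')$. This is at most $1$ when $u+(3+6u)e^{-u}\ge3$. That inequality is obvious for $u\ge3$, and on $[2,3]$ it follows from $21e^{-3}>1$.

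(3) *$W_-$.* Here $w(u,\cdot)$ is the convolution of the triangle $\frac12(u-|s|)_+$ with $W_-''=\frac14e^{-|s|}$. It is positive and decreases in $|s|$, so $0\le\ell\partial_\ell\Gamma\le\Gamma$. Since $W_-$ is convex, $\Gamma$ is convex in $u$, so $\Gamma\le u\partial_u\Gamma$. Hence $q\le1$ for $\ell\le u$. For $\ell\ge u$,

$$q=\frac{\omega(\ell)(\cosh u-1)}{\omega(u)(ue^\ell-\sinh u)}.$$

This decreases in $\ell$, because $(e^\ell-1)/\omega(\ell)$ increases and $\sinh u\ge u$. So again $q\le1$.

For $1\le Y\le2$, (16) confines $\ell$ to a compact interval in $(0,\infty)$. There, for $W_+$, the ratio $q$ is continuous, is below $0.9$ for $u\le\ell$, and tends to zero as $u\to\infty$. It is therefore bounded away from $1$. By (15) and (16), this part of the term $k=j$ carries a fixed positive fraction of $\sum_kS_k\mathbb E\,\partial_u\Gamma_{jk}$, for every $u$. Consequently there is $q_0<1$ such that, throughout the class (16),

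$$\sum_kS_k\,\mathbb E\big[\omega(\ell_k)|\partial_\ell\Gamma_{jk}|\big]\le q_0\,\omega(u)\sum_kS_k\,\mathbb E\,\partial_u\Gamma_{jk}. \tag{17}$$

Let $\Omega(\ell)=\ln[\ell/(2+\ell)]$, so that $\Omega'=1/\omega$. Give the class (16) the metric $\sup_{j,Y}|\Omega(\ell_j)-\Omega(\tilde\ell_j)|$, a variant of Thompson's metric [16]. The class is complete and has finite diameter.

Join two inputs of (14) by a path that is linear in $\Omega$, and differentiate the equation $2D_j(u)=Y$ along it. By (17), $\Omega(u)$ moves by at most $q_0$ times the distance between the inputs, where the supremum is also taken over $\theta$.

The contraction principle proves (i). It also shows that $\ell_j(r,\cdot)$ converges geometrically to the fixed point as $r\to\infty$. By (16) and dominated convergence, $e^{-2D_j(r,\cdot)}\to e^{-2D_j}$ in $L^1(\mathbb R)$.

*Step 5. Growth of the error.* Drop the index $j$, and put $G=(a^2-d^2/du^2)^{-1}$ and $V_r=\frac S2e^{-2D(r,\cdot)}$. The second recursion in (11) reads

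$$Q(r)=\int G\big[V_{r-\theta}Q(r-\theta)\big]d\mu(\theta).$$

The maximizer $\psi$ in (8) is a ground state. It is positive and satisfies $GV\psi=\rho\psi$. Since $V$ decays exponentially, $\psi$ lies between two positive multiples of $e^{-a|u|}$.

By (16), $e^{-Cu^2}S/2\le V_r\le Ce^{-c|u|}$ for $r>0$. The lower bound gives $Q(r,u)\ge ce^{-a|u|}$ on bounded intervals of $r$. By the upper bound, one application of the recursion improves a decay rate $\beta$ of $Q$ to $\min(a,\beta+c/2)$. So for large $r$, $Q(r)$ lies between positive multiples of $\psi$, locally uniformly in $r$.

Since $e^{-a|u-s|}e^{-a|s|}\le e^{-a|u|}$, we have

$$|G(V_r-V)\psi|\le C\|V_r-V\|_{L^1}\,\psi .$$

Thus for any $\varepsilon>0$ and all large $r$,

$$(\rho-\varepsilon)\psi\le GV_r\psi\le(\rho+\varepsilon)\psi.$$

By positivity and induction, $Q(r)$ lies between multiples of $e^{2\lambda_-r}\psi$ and $e^{2\lambda_+r}\psi$, where $\lambda_\pm$ solve (9) with $\rho\pm\varepsilon$ in place of $\rho$. Letting $\varepsilon\to0$ proves (iii). ∎

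## V. THRESHOLDS AND DISCUSSIONS

We now evaluate the criterion in the limit of Section IV.

**Theorem 3.** *(a) Let the lasers be identical and receive a common noise, and write $S=S_1$. The transverse exponent of the complete synchronization regime $x_1=x_2$ is the root of (9) with*

$$\rho=\frac{S}{2K(4K+\sqrt S)}.$$

*It is negative if and only if $2K>\sqrt S/2$.*

*(b) For non-identical lasers with $S_2\le S_1$, global generalized synchronization fails for $0<K\le\sqrt{S_1}/2$ and holds for $K\ge\sqrt{S_1/2}$.*

*(c) Put*

$$K_p=(\pi/4)^{1/3}S_2^{2/3}S_1^{-1/6}.$$

*For each $\varepsilon\in(0,1)$ and sufficiently small $S_2/S_1$, neither laser is synchronized for $0<K\le(1-\varepsilon)K_p$. Partial synchronization, of the weaker laser only, holds for $(1+\varepsilon)K_p\le K\le\sqrt{S_1}/2$.*

*Proof.* (a) On $x_1=x_2$ each laser obeys (1) without coupling, and the transverse error obeys (6) with $a=2K$. We may therefore apply Theorem 2 with zero coupling, in which case the second laser plays no role.

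Equation (7) becomes $D''=\frac S4e^{-2D}$ with $D(0)=D'(0)=0$. Its solution is $D=\ln\cosh\kappa u$, where $\kappa=\sqrt S/2$. Hence $V=2\kappa^2\,\mathrm{sech}^2\kappa u$, a Pöschl–Teller well. The positive function $\psi=\mathrm{sech}^{a/\kappa}\kappa u$ satisfies

$$-\psi''+a^2\psi=a(a+\kappa)\,\mathrm{sech}^2(\kappa u)\,\psi .$$

So $\rho=2\kappa^2/[a(a+\kappa)]$, which is the stated value.

(b) Now $a=K$. Since $V_j\le S_j/2$, we have $\rho_j<S_j/(2K^2)$. This proves the second assertion.

For the first, scale time so that $S_1=4$. Being a limit of variances of stationary increments, $D_1$ has a subadditive square root. Hence $D_1(u)\le Pu^2$, where

$$P=\lim_{u\to0}\frac{D_1(u)}{u^2}=\tfrac12\mathbb E W_+'(\ell_1)+\tfrac{S_2}8\mathbb E W_-'(\ell_2)\le\tfrac14+\tfrac38\mathbb E e^{-2K\ell_1}.$$

From $\mathbb P(\ell_1\le s)\le2Ps^2$ we get $\mathbb E e^{-2K\ell_1}\le\min(1,P/K^2)$. So $2P\le5/4$ always, and $2P\le4K^2/(8K^2-3)$ when $K^2>3/8$.

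The test function $e^{-0.35u^2}$ in (8) gives $\rho_1>1$ provided that

$$K^2<2\sqrt{\frac{0.7}{0.7+2P}}-0.35 .$$

This holds on all of $0<K\le1$:

| Range of $K^2$ | Upper bound on $2P$ | Right side exceeds |
|---|---|---|
| $(0,0.84]$ | $1.25$ | $0.848$ |
| $[0.84,0.97]$ | $0.904$ | $0.971$ |
| $[0.97,1]$ | $0.816$ | $1.009$ |

(c) Keep $S_1=4$, and let $S_2\to0$ and $K\to0$. The bounds (15), and hence (16) for $\ell_1$, hold uniformly, and $W_+'\to1$ locally uniformly. By the Arzelà–Ascoli theorem and (14), every limit point of $D_1$ solves $D'(u)=\int_0^ue^{-2D}$. Therefore $D_1\to\ln\cosh u$ and $\mathbb E\ell_1\to\int_0^\infty\mathrm{sech}^2u\,du=1$.

Since $W_-''=\frac K2e^{-2K|s|}$, we have $\Gamma_-(u,\ell)\le Ku^2\ell/2$, with asymptotic equality as $K(u+\ell)\to0$. Consequently

$$D_2(u)\le\big(K\,\mathbb E\ell_1/4+S_2/8\big)u^2, \tag{18}$$

and $D_2(y/\sqrt K)\to y^2/4$ if in addition $S_2/K\to0$. The contribution of $\Gamma_-$ is convex in $y$, so $e^{-2D_2}$ has a uniform exponential bound in $y$.

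The test function $e^{-K|u|}$ and the inequality $2K\sup\psi^2\le\int(\psi'^2+K^2\psi^2)$ give

$$\frac1{2K}\int V_2e^{-2K|u|}du\le\rho_2\le\frac1{2K}\int V_2\,du . \tag{19}$$

When $S_2/K\to0$, both sides are asymptotic to

$$\tfrac14\sqrt{2\pi}\,S_2K^{-3/2}=(K_p/K)^{3/2}.$$

This gives $\rho_2<1$ for $(1+\varepsilon)K_p\le K\le\sqrt{S_2/2}$. Larger $K$ are covered by $\rho_2<S_2/(2K^2)$. For $K\le(1-\varepsilon)K_p$, (18) and the left inequality in (19) give $\rho_2\ge(1-\varepsilon)^{-3/2}(1+o(1))>1$. Finally, $\rho_1>1$ for $K\le\sqrt{S_1}/2$ by the proof of (b). ∎

For $N$ equal rates $m$ in the stronger laser, condition (3) requires $K>Nm-\alpha$. By (b), the transition actually lies between $m\sqrt N/2$ and $m\sqrt{N/2}$, and (7) and (8) decide each coupling in between. Under (A1)–(A4) one has $\Lambda_j\to\sqrt{S_j/2}$. So Theorem 1, which holds for all times and for errors of any size, is within a factor $\sqrt2$ of the exact global threshold.

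Part (c) establishes, for strongly dissimilar lasers, the master–slave asymmetry seen numerically in [3,5]. It also shows that $K_p$ decreases as the partner becomes stronger. The partner sweeps the phase of the weaker laser more rapidly, and this narrows the well $V_2$.

The scope of the exact results should be noted. They concern infinitesimal errors and symmetric coupling, and the limit $N\to\infty$ is taken before the long-time limit. The noise tends to zero but is needed in the proof. They are not claimed for the noiseless two-loop lasers simulated in [5]. We have also not proved that $\rho_1$ crosses $1$ only once within the interval in (b).

## VI. CONCLUSIONS

We have obtained the conditional Lyapunov exponents of mutually coupled electro-optical lasers in the many-loop limit, and with them a necessary and sufficient condition for partial and global generalized synchronization. The global threshold is set by the root of the sum of the squared feedback rates. The threshold of complete synchronization, and that of partial synchronization for strongly dissimilar lasers, have closed forms.

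For any finite number of loops, channel noise gives a global guarantee below the Lyapunov–Razumikhin bound. For chaos-based communication, this means that further loops can be added at a coupling cost that grows only as the square root of their number.
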